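\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{L_\varepsilon}
\newcommand{\trip}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Crank--Nicolson approximations to Gross--Pitaevskii vortex dynamics and the sharp mesh condition}\\[2em]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We study Crank--Nicolson finite element approximations to the two-dimensional Gross--Pitaevskii equation when the size $\eps$ of the vortex cores tends to zero. The available error estimates contain a factor $\exp(CT/\eps^2)$ in this regime. We prove that, for all well-prepared initial values, the discrete vortices follow the Kirchhoff--Onsager law under polynomial conditions on the time step $\tau$ and the mesh size $h$. For the mass- and energy-conserving scheme it suffices that $\tau\le\eps^{4+\delta}$ and $h\le\eps^{3+\delta}$. If the Laplacian is slightly off-centered in time, then $\tau,h\le\eps^{3/2+\delta}$ suffices. The mesh exponent $3/2$ is optimal for $P1$ elements. For $1<\alpha<3/2$ we construct quasi-uniform meshes of size $\eps^\alpha$ on which a discrete vortex stands still at an arbitrarily prescribed point, whatever the time step. Hence, resolving the cores does not guarantee the correct dynamics.
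\end{abstract}

\paragraph*{AMS subject classifications}
35Q55, 35Q56, 65M12, 65M60

\section{Introduction}

This paper concerns the numerical solution of the Gross--Pitaevskii equation
\begin{equation}\label{gpe}
\ci\partial_t u=-\Delta u+\eps^{-2}(|u|^2-1)u
\end{equation}
in a bounded domain $\D\subset\R^2$ with a homogeneous Neumann boundary condition. The equation models superfluids and strongly repulsive Bose--Einstein condensates. The small parameter $\eps$ is the healing length. It determines the size of the quantized vortices, whose motion is the object of many simulations (cf.\ \cite{BaoTang}). Colliander and Jerrard \cite{CJ98,CJ99}, Lin and Xin \cite{LinXin}, and Jerrard and Spirn \cite{JS08} proved that, for $\eps\to0$, the vortices of well-prepared solutions move like point vortices in an ideal fluid. This is the Kirchhoff--Onsager law.

A standard method for \eqref{gpe} is the mass- and energy-conserving Crank--Nicolson (CN) scheme of Delfour, Fortin and Payre \cite{DFP} and Sanz-Serna \cite{SanzSerna}. Optimal $L^2$-error estimates for its finite element version were derived in \cite{SanzSerna,ADK} under coupling conditions between the time step $\tau$ and the mesh size $h$. Henning and Peterseim \cite{HP17} removed these conditions, and Henning and W\"arneg{\aa}rd \cite{HW21} established optimal estimates in $L^\infty(H^1)$. The latter authors also compared conservative schemes in demanding experiments, including vortex patterns \cite{HW19}.

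None of these estimates explains why a vortex computation works. Their proofs bound the approximations in $L^\infty$, treat the nonlinearity as a Lipschitz perturbation and apply Gr\"onwall's inequality. For \eqref{gpe} the Lipschitz constant is of size $\eps^{-2}$, and vortices need a time $T$ of order one to move. The estimates are therefore informative only if $\tau$ and $h$ are as small as $\exp(-CT/\eps^2)$. In practice one chooses $h$ as a fraction of $\eps$ and expects this to be enough.

For parabolic problems the exponential factor can be avoided. This was shown by Feng and Prohl \cite{FengProhl} for the Allen--Cahn equation and by Bartels \cite{Bartels} for Ginzburg--Landau vortices. Resolution conditions for stationary Ginzburg--Landau problems are derived in \cite{DH24}. For the integrable Schr\"odinger equation in one dimension, the growth of errors in time was recently studied in \cite{FengWu,Choi}. For the Gross--Pitaevskii equation, the method of \cite{CKMS} exploits the smallness of $\eps$ by solving the point vortex system in place of \eqref{gpe}, and splitting methods are analyzed for a fixed core size in \cite{ChauleurKemlin}. To our knowledge, no direct discretization of \eqref{gpe} has been proved to reproduce the vortex motion under conditions that are polynomial in $\eps$.

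We prove such a result for the CN-FEM and we identify the mesh size that $P1$ elements require. The critical size is $\eps^{3/2}$, for the following heuristic reason. The mesh raises the energy of a vortex core by about $(h/\eps)^2$. If the local mesh size varies over distances of order $\eps$, this creates a spurious force of size $h^2/\eps^3$, whereas the physical forces are of order one. We show that finer meshes are sufficient for a slightly damped CN scheme and that coarser meshes can stop a vortex completely. For the exactly conservative scheme we obtain convergence under stronger polynomial conditions, or under the optimal mesh condition together with a computable bound.

The convergence proof follows the strategy of \cite{CJ98,LinXin}, which combines an energy bound with the balance laws for mass and momentum. The scheme provides the energy bound. The new difficulty is the momentum law, since its multiplier is not a finite element function and since the energy does not exclude radiation on the scale of the grid. We handle it with the elliptic reconstruction of \cite{MN03} and with either a discrete filter or the numerical dissipation. Vortex motion under damping was studied for continuous models in \cite{KMMS,Miot}. Pinned vortices are known in lattice models \cite{ADGP}, where the core has the size of one cell. In our examples the number of elements across the core tends to infinity.

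Section \ref{sec-notation} fixes the notation and collects the required facts about vortices. Section \ref{sec-scheme} contains the scheme and the convergence theorem. In Section \ref{sec-pinning} we prove that the mesh condition is sharp. Section \ref{sec-open} comments on the implementation and on the cases that remain open.

\section{Notation and Assumptions}\label{sec-notation}

Let $\D\subset\R^2$ be a bounded convex polygon. Functions are complex-valued unless they are test functions or fields denoted by $\varphi,\psi,\chi,X,Z$. We use the real inner product $\langle v,w\rangle=\mathrm{Re}\int_\D v\overline w$, and we write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\D)$ and $H^1(\D)$. The dependence of functions and discretizations on $\eps$ is suppressed, and all limits refer to $\eps\to0$. We set $\Le=\log(1/\eps)$. We write $A\lesssim B$ if $A\le CB$, and $A\lessapprox B$ if $A\le C_\kappa\eps^{-\kappa}B$ for every $\kappa>0$. The constants do not depend on $\eps$ or on the discretization parameters.

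The nonlinearity and the energy are
\[
f(v)=\eps^{-2}(|v|^2-1)v,\qquad
E(v;\omega)=\int_\omega\frac12|\nabla v|^2+\frac{(|v|^2-1)^2}{4\eps^2},\qquad E(v)=E(v;\D).
\]
If $E(v)\lesssim\Le$, then $\|v\|_1\lessapprox1$ and $\||v|^2-1\|\lessapprox\eps$. We will often use the following consequence of H\"older's inequality and of the embeddings $H^1\subset L^p$. If $\|g\|\lessapprox\eps^s$ for some $s>0$ and $\|g\|_{L^p}\lessapprox1$ for all $p<\infty$, then
\begin{equation}\label{hoelder}
\|gw\|\lessapprox\eps^s\|w\|_1\qquad\mbox{for all }w\in H^1(\D).
\end{equation}

Vortices are located with the current $j(v)=\mathrm{Im}(\overline v\nabla v)$ and the Jacobian $Jv=\frac12\operatorname{curl}j(v)$. With $\nabla^\perp=(-\partial_2,\partial_1)$, every Lipschitz function $\varphi$ that vanishes on $\partial\D$ satisfies
\begin{equation}\label{jacobian}
-2\int_\D\varphi\,Jv=\int_\D\nabla^\perp\varphi\cdot j(v)=\langle\ci v,\nabla^\perp\varphi\cdot\nabla v\rangle .
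\end{equation}
For a measure $\mu$, let $\|\mu\|_{*,\omega}$ be the supremum of $\int\varphi\,d\mu$ over all $\varphi$ with $|\nabla\varphi|\le1$ that vanish outside the open set $\omega$, and let $\|\mu\|_*=\|\mu\|_{*,\D}$. The right-hand side of \eqref{jacobian} comes from a symmetric bilinear form. Hence
\begin{equation}\label{jac-lip}
\|Jv-Jw\|_*\lesssim\|v-w\|\,(\|\nabla v\|+\|\nabla w\|).
\end{equation}

We fix degrees $d_1,\dots,d_m\in\{\pm1\}$. For distinct points $b=(b_1,\dots,b_m)$ in $\D$ we define $\mu_b=\pi\sum_kd_k\delta_{b_k}$, and we let $\D_\rho(b)$ be $\D$ without the closed discs of radius $\rho$ around the $b_k$. Let $G_b$ solve $\Delta G_b=2\mu_b$ with $G_b=0$ on $\partial\D$, and put
\[
j_b=\nabla^\perp G_b,\qquad H_k(x;b)=G_b(x)-d_k\log|x-b_k|,\qquad W(b)=-\pi\sum_kd_kH_k(b_k;b).
\]
The canonical harmonic map $u_b$ is defined up to a constant phase by $|u_b|=1$ and $\nabla u_b=\ci j_bu_b$. The Kirchhoff--Onsager law reads
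\begin{equation}\label{ode}
\dot a_k=2\nabla^\perp H_k(a_k;a)=-\frac{d_k}{\pi}\nabla^\perp_{a_k}W(a),\qquad a(0)=a^0 .
\end{equation}
It conserves $W$. We assume that its solution exists on $[0,T]$, that is, no vortex reaches another vortex or the boundary.

Since $\D$ is a convex polygon, the Dirichlet and Neumann problems are $H^2$-regular, their solutions for smooth compactly supported data are Lipschitz, and $j_b$ is bounded on $\D_\rho(b)$ \cite{Grisvard}. We also need the following known facts. Part (i) is proved in \cite{JSoner}, part (ii) in \cite{CJ99,JS07,AP14}, and part (iii) in \cite{JS07}. The number $\gamma_0$ is the core energy of \cite{BBH}, that is, the limit of $\min E(v;B_1)-\pi\Le$ over all $v$ with $v(x)=x_1+\ci x_2$ on the boundary of the unit disc $B_1$.

\begin{theorem}\label{known}
Let $E(v)\lesssim\Le$, and let $B\subset\D$ be a disc with center $b$ and radius $\rho$.
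\begin{itemize}
\item[(i)] Along a subsequence, $Jv$ converges in $\|\cdot\|_*$ to a finite sum $\pi\sum_ld_l'\delta_{b_l'}$ with integers $d_l'$ and $\pi\sum_l|d_l'|\le\limsup E(v)/\Le$.
\item[(ii)] If $\|Jv\mp\pi\delta_b\|_{*,B}\to0$, then $\liminf\big(E(v;B)-\pi\log(\rho/\eps)\big)\ge\gamma_0$.
\item[(iii)] If in addition $E(v;B)\le\pi\Le+C$, then there are points $\xi\to b$ such that $\|Jv\mp\pi\delta_\xi\|_{*,B}\lesssim\eps\Le$.
\end{itemize}
\end{theorem}

We abbreviate $\mathcal E(v)=E(v)-m(\pi\Le+\gamma_0)$ and
\[
\mathcal R(v;b,\omega)=\int_\omega\frac12\big|\nabla|v|\big|^2+\frac12\Big|\frac{j(v)}{|v|}-j_b\Big|^2+\frac{(|v|^2-1)^2}{4\eps^2},
\]
where $j(v)/|v|=0$ on $\{v=0\}$. The next lemma is well known on the torus and on smooth domains \cite{CJ99,LinXin,JS08}. Appendix \ref{app} gives a proof for polygons.

\begin{lemma}\label{excess}
If $E(v)\lesssim\Le$ and $\|Jv-\mu_b\|_*\to0$, then
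$\liminf\big(\mathcal E(v)-\mathcal R(v;b,\omega)\big)\ge W(b)$
for every fixed set $\omega\subset\D$ with a positive distance from the points $b_k$.
\end{lemma}

A family $v$ is called \emph{well-prepared} at $a^0$ if
\begin{equation}\label{prepared}
\|Jv-\mu_{a^0}\|_*\to0\qquad\mbox{and}\qquad\limsup\mathcal E(v)\le W(a^0).
\end{equation}
Such families are obtained by inserting optimal cores into $u_{a^0}$ \cite{BBH}. We assume no regularity beyond $H^1$.

\section{Fully-discrete Crank--Nicolson scheme}\label{sec-scheme}

Let $S_h\subset H^1(\D)$ be the $P1$ finite element space on a quasi-uniform triangulation with mesh size $h$. We denote by $P_h$ the $L^2$-projection, by $I_h$ the nodal interpolation, and by $A_h:S_h\to S_h$ the operator with $\langle A_hv,w\rangle=\langle\nabla v,\nabla w\rangle$. We recall from \cite{BrS08} that $P_h$ is $H^1$-stable, that $\|g-P_hg\|\lesssim h\|g\|_1$, and that $\|v\|_{L^\infty}^2\lesssim(1+|\log h|)\|v\|_1^2$ on $S_h$. Further, let $\tau=T/N$, $t_n=n\tau$, $D_\tau U^n=(U^{n+1}-U^n)/\tau$ and $U^{n+1/2}=(U^n+U^{n+1})/2$. For sequences we write $\trip{v}^2=\tau\sum_{n<N}\|v^n\|^2$, and $\trip{v}_1$ is defined in the same way with the $H^1$-norm.

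\subsection{Method formulation and main result}

Given $U^0\in S_h$ and a parameter $\sigma\ge0$, we seek $U^{n+1}\in S_h$ with
\begin{equation}\label{scheme}
\ci D_\tau U^n=A_h\big(U^{n+1/2}+\sigma D_\tau U^n\big)+P_hF^n,
\end{equation}
where
\[
F^n=\eps^{-2}(\varrho^n-1)U^{n+1/2},\qquad\varrho^n=\tfrac12\big(|U^n|^2+|U^{n+1}|^2\big).
\]
For $\sigma=0$ this is the conservative CN-FEM of \cite{SanzSerna,HP17,HW21}. For $\sigma>0$ the Laplacian is discretized by the $\theta$-method with $\theta=\frac12+\sigma/\tau$. Testing with $D_\tau U^n$ gives
\begin{equation}\label{energy}
E(U^{n+1})+\sigma\tau\|\nabla D_\tau U^n\|^2=E(U^n).
\end{equation}
The bound $E(U^{n+1})\le E(U^n)$ persists if the right-hand side of \eqref{scheme} is multiplied by any $\lambda\in[0,1]$. Thus a solution exists by the homotopy invariance of the Brouwer degree. We do not need its uniqueness.

Our main result involves the computable quantity $\Lambda=\eps^{-1}+\trip{\nabla D_\tau U}$.

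\begin{theorem}[Convergence of the discrete vortex dynamics]\label{main}
Let $U^0\in S_h$ be well-prepared at $a^0$ and let $(U^n)$ be any solution of \eqref{scheme}. Assume that one of the following conditions holds for some fixed $\delta>0$:
\begin{itemize}
\item[(a)] $\sigma=0$, \ $h\le\eps^{3+\delta}$ \ and \ $\tau\le\eps^{4+\delta}$;
\item[(b)] $\eps^4\le\sigma\le\eps^{2+\delta}$, \ $h\le\eps^{3/2+\delta}$ \ and \ $\tau^2\le\sigma\eps^{1+\delta}$;
\item[(c)] $\sigma=0$, \ $h\le\eps^{3/2+\delta}$, \ $\Lambda\le\eps^{-2}$ \ and \ $\tau^2\Lambda^2\le\eps^{1+\delta}$.
\end{itemize}
Let $a$ solve \eqref{ode}. Then, for every small $\rho>0$ and uniformly in $0\le n\le N$,
\begin{equation}\label{conclusion}
\|JU^n-\mu_{a(t_n)}\|_*+|\mathcal E(U^n)-W(a^0)|
+\min_{\vartheta\in\R}\|U^n-e^{\ci\vartheta}u_{a(t_n)}\|_{H^1(\D_\rho(a(t_n)))}\to0 .
\end{equation}
\end{theorem}

For $\delta\le2$, condition (b) allows $\tau=h=\eps^{3/2+\delta}$ with $\sigma=\eps^{2+\delta}$, which corresponds to $\theta=\frac12+\sqrt\eps$. By \eqref{conclusion}, the total dissipated energy tends to zero. There is no coupling between $\tau$ and $h$ in any of the three cases.

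\begin{remark}\label{ritz}
Let $u^0\in H^1(\D)$ be well-prepared and $h\le\eps^{1+\delta}$. Then the mean-preserving Ritz projection $R_hu^0$ is well-prepared. Indeed, $\|\nabla R_hu^0\|\le\|\nabla u^0\|$ and $\|R_hu^0-u^0\|\lesssim h\|u^0\|_1$. By \eqref{hoelder} the potential energy changes by $\lessapprox\eps^\delta$, and by \eqref{jac-lip} the Jacobian changes by $\lesssim h\Le$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

We treat the balance laws for mass and momentum at once. Fix $\varphi\in C_c^\infty(\D)$ and a real Lipschitz function $\psi$, and set
\[
X=\nabla^\perp\varphi,\qquad\B v=X\cdot\nabla v+\ci\psi v .
\]
The operator $\B$ is antisymmetric on $H^1(\D)$ and commutes with $\ci$. We define
\begin{align*}
Q(v)&=\frac12\langle\ci v,\B v\rangle=-\int_\D\varphi\,Jv+\frac12\int_\D\psi|v|^2,\\
S(v)&=\int_\D\sum_{k,l}\partial_lX_k\,\mathrm{Re}\big(\partial_kv\,\overline{\partial_lv}\big)+\nabla\psi\cdot j(v).
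\end{align*}
Since $\operatorname{div}X=0$, we have $\langle\nabla v,\nabla\B v\rangle=S(v)$ for $v\in H^2(\D)$ and $\langle f(v),\B v\rangle=0$ for $v\in H^1(\D)$. Moreover, every sequence in $H^1(\D)$ satisfies
\begin{equation}\label{chain}
D_\tau Q(v^n)=\langle\ci D_\tau v^n,\B v^{n+1/2}\rangle .
\end{equation}

For $y\in S_h$, the elliptic reconstruction $\tilde y$ is the solution of the Neumann problem $-\Delta\tilde y=A_hy$ that has the same mean as $y$. Then $y=R_h\tilde y$, and therefore
\begin{equation}\label{recon}
h^{-2}\|y-\tilde y\|+h^{-1}\|y-\tilde y\|_1+h^{-1}\|y-\tilde y\|_{L^\infty}+\|D^2\tilde y\|\lesssim\|A_hy\|.
\end{equation}

\begin{lemma}[Consistency of the stress]\label{stress}
For all $y\in S_h$,
\[
|\langle A_hy,\B y\rangle-S(y)|\lesssim h\|A_hy\|\,\big(h\|A_hy\|_1+\|y\|_1\big).
\]
\end{lemma}

\begin{proof}
The antisymmetry of $\B$ gives
\[
\langle A_hy,\B y\rangle=\langle-\Delta\tilde y,\B\tilde y\rangle+\langle A_hy,\B(y-\tilde y)\rangle
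=S(\tilde y)-\langle\B A_hy,y-\tilde y\rangle .
\]
By \eqref{recon}, the last term is $\lesssim h^2\|A_hy\|_1\|A_hy\|$. The inverse estimate $h\|A_hy\|\lesssim\|y\|_1$ yields $\|\tilde y\|_1\lesssim\|y\|_1$, so that $|S(\tilde y)-S(y)|\lesssim h\|A_hy\|\,\|y\|_1$.
\end{proof}

By \eqref{energy} we have $E(U^n)\lesssim\Le$. Thus $\|\varrho^n-1\|\lessapprox\eps$, and $\|F^n\|\lessapprox\eps^{-1}$ by \eqref{hoelder}. We test \eqref{scheme} with $\ci D_\tau U^n$. The term with $\sigma$ drops out, and we obtain
\begin{equation}\label{dt}
\|D_\tau U^n\|^2\lesssim\|\nabla U^{n+1/2}\|\,\|\nabla D_\tau U^n\|+\|F^n\|^2 .
\end{equation}
In all three cases $\tau\le\eps^{3/2}$. Multiplying \eqref{dt} by $\tau^2$ therefore shows
\begin{equation}\label{onestep}
\|U^{n+1}-U^n\|\lessapprox\sqrt\tau+\tau/\eps\lesssim\eps^{1/2}.
\end{equation}
The following lemma is the key step.

\begin{lemma}[Discrete balance law]\label{balance}
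Under the assumptions of Theorem \ref{main} there are functions $Y^n\in S_h$, $n<N$, with
\[
E(Y^n)\le E(U^0)+o(1)\qquad\mbox{and}\qquad\|Y^n-U^n\|\lessapprox\eps^{1/2}
\]
uniformly in $n$, such that for every fixed pair $(\varphi,\psi)$
\begin{equation}\label{law}
\max_{n\le N}\Big|Q(U^n)-Q(U^0)-\tau\sum_{k<n}S(Y^k)\Big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof in cases (b) and (c)]
We take $Y^n=U^n$. In case (b), the energy law \eqref{energy} gives $\Lambda\lessapprox\sigma^{-1/2}$. In both cases we thus have
\begin{equation}\label{Lambda}
\Lambda\lessapprox\eps^{-2}\qquad\mbox{and}\qquad\eps^{-1}\big(\sigma\Lambda+\tau^2\Lambda^2\big)\lessapprox\eps^{\delta/2}.
\end{equation}
Summing \eqref{dt} shows $\trip{D_\tau U}\lessapprox\eps^{-1}$, and hence $\trip{D_\tau U}_1\lessapprox\Lambda$. Let $\bar h=\eps^{3/2+\delta}$. The $L^\infty$-bound on $S_h$ and the monotonicity of $h(1+|\log h|)$ give $h\|F^n\|_1\lessapprox\bar h\eps^{-2}$. The function $y^n=U^{n+1/2}+\sigma D_\tau U^n$ satisfies $A_hy^n=\ci D_\tau U^n-P_hF^n$. Consequently,
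\begin{equation}\label{ybounds}
\trip{y}_1\lessapprox1,\qquad\trip{A_hy}\lessapprox\eps^{-1},\qquad h\trip{A_hy}_1\lessapprox\bar h\eps^{-2}.
\end{equation}
By \eqref{chain} and \eqref{scheme},
\begin{align*}
D_\tau Q(U^n)={}&\underbrace{\langle A_hy^n,\B y^n\rangle}_{\rm I}
-\underbrace{\sigma\langle A_hy^n,\B D_\tau U^n\rangle}_{\rm II}\\
&+\underbrace{\langle P_hF^n-F^n,\B U^{n+1/2}\rangle}_{\rm III}
+\underbrace{\langle F^n,\B U^{n+1/2}\rangle}_{\rm IV}.
\end{align*}

\emph{Step 1, bounding} I \emph{and} II. We have $\|y^n-U^n\|_1\le(\tau+\sigma)\|D_\tau U^n\|_1$. Lemma \ref{stress} and \eqref{ybounds} yield
\[
\tau\sum_n|{\rm I}-S(U^n)|\lessapprox\frac{\bar h^2}{\eps^3}+\frac{\bar h}{\eps}+(\tau+\sigma)\Lambda,
\qquad
\tau\sum_n|{\rm II}|\lessapprox\frac{\sigma\Lambda}{\eps}.
\]

\emph{Step 2, bounding} III. Since $P_hF^n-F^n$ is orthogonal to $S_h$, we may subtract $P_h\B\tilde y^n$ from the second factor. By \eqref{recon},
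\begin{align*}
\|\B U^{n+1/2}-P_h\B\tilde y^n\|&\lesssim\|U^{n+1/2}-\tilde y^n\|_1+h\|\B\tilde y^n\|_1\\
&\lesssim\sigma\|D_\tau U^n\|_1+h\big(\|A_hy^n\|+\|y^n\|_1\big).
\end{align*}
The first factor has norm $\lesssim h\|F^n\|_1$. Hence
\[
\tau\sum_n|{\rm III}|\lessapprox\frac{\bar h}{\eps^2}\Big(\sigma\Lambda+\frac{\bar h}{\eps}\Big).
\]

\emph{Step 3, bounding} IV. We use $|U^{n+1/2}|^2=\varrho^n-\frac{\tau^2}4|D_\tau U^n|^2$ and $\int(\varrho^n-1)X\cdot\nabla\varrho^n=0$ to find
\[
{\rm IV}=\frac1{2\eps^2}\int_\D(\varrho^n-1)\,X\cdot\nabla|U^{n+1/2}|^2
=-\frac{\tau^2}{8\eps^2}\int_\D(\varrho^n-1)\,X\cdot\nabla|D_\tau U^n|^2 .
\]
By \eqref{hoelder}, $\|(\varrho^n-1)D_\tau U^n\|\lessapprox\eps\|D_\tau U^n\|_1$. Thus $\tau\sum_n|{\rm IV}|\lessapprox\tau^2\Lambda^2/\eps$.

By \eqref{Lambda} and the choice of $\bar h$, each of these bounds is at most a positive power of $\eps$. This proves \eqref{law}.
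\end{proof}

\begin{proof}[Proof in case (a)]
Here we have no bound on $\Lambda$, and we filter the solution instead. Let $\ell=\eps^{2+\delta/2}$, so that $h\le\ell$ and $\sqrt\tau\le\ell$. We define
\[
K=(1+\ell^2A_h)^{-1}P_h,\qquad V^n=KU^n,\qquad Y^n=V^{n+1/2}.
\]
The operator $K$ is an $L^2$-contraction. The spectral decomposition of $A_h$ gives
\[
\|\nabla Kv\|\le\|\nabla v\|,\qquad
\ell\|A_hKv\|+\ell^2\|\nabla A_hKv\|\lesssim\|\nabla v\|,\qquad
\|Kg-g\|\lesssim\ell\|g\|_1
\]
for $v\in S_h$ and $g\in H^1(\D)$. Together with \eqref{onestep}, this shows
\begin{equation}\label{close}
\|V^n-U^n\|+\|Y^n-U^n\|+\|Y^n-U^{n+1}\|\lessapprox\ell .
\end{equation}
By \eqref{hoelder}, the potential energies of $Y^n$, $U^n$ and $U^{n+1}$ differ by $\lessapprox\ell/\eps$. Since $\|\nabla Y^n\|^2\le\frac12(\|\nabla U^n\|^2+\|\nabla U^{n+1}\|^2)$, we obtain $E(Y^n)\le E(U^0)+o(1)$.

Applying $K$ to \eqref{scheme} gives $\ci D_\tau V^n=A_hY^n+KF^n$. With \eqref{chain} and $\langle f(Y^n),\B Y^n\rangle=0$ we get
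\[
D_\tau Q(V^n)=\langle A_hY^n,\B Y^n\rangle+\langle KF^n-f(Y^n),\B Y^n\rangle .
\]
By Lemma \ref{stress}, the first term differs from $S(Y^n)$ by $\lessapprox h^2\ell^{-3}+h\ell^{-1}$.

For the second term we note that $\|\tilde Y^n\|_1\lessapprox1$ and $\|\tilde Y^n\|_{H^2}\lessapprox\ell^{-1}$. The inequality $\|w\|_{L^\infty}\le C_\kappa\|w\|_1^{1-\kappa}\|w\|_{H^2}^\kappa$ and \eqref{recon} give $\|Y^n\|_{L^\infty}\lessapprox1$. Hence $\|f(Y^n)\|_1\lessapprox\eps^{-2}$. Using \eqref{close} and \eqref{hoelder} once more, we find
\[
\|KF^n-f(Y^n)\|\le\|F^n-f(Y^n)\|+\|Kf(Y^n)-f(Y^n)\|\lessapprox\ell\eps^{-2}.
\]
Now $h^2\ell^{-3}+h\ell^{-1}+\ell\eps^{-2}\lesssim\eps^{\delta/2}$. Finally,
$|Q(V^n)-Q(U^n)|=\frac12|\langle\ci(V^n-U^n),\B(V^n+U^n)\rangle|\lessapprox\ell$. This proves \eqref{law}.
\end{proof}

With the balance law at hand, we can adapt the compactness argument of \cite{CJ98,LinXin}.

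\begin{proof}[Proof of Theorem \ref{main}]
Choose $R>0$ such that the discs $B_{3R}(a_k(t))$ are disjoint and contained in $\D$ for all $t\le T$. Choose $T_0\in(0,T]$ such that $\sum_k|a_k(t)-a_k(s)|<R/4$ for $|t-s|\le T_0$. We first prove the convergence of the Jacobians on $[0,T_0]$. It suffices to do so along a subsequence of any given sequence $\eps\to0$.

\emph{Step 1, locating the vortices.} Let $n_*$ be the first index with $\|JU^n-\mu_{a^0}\|_*>\pi R/4$. If there is no such index with $t_n\le T_0$, let $n_*=\lfloor T_0/\tau\rfloor$. By \eqref{jac-lip} and \eqref{onestep}, we have $\|JU^n-\mu_{a^0}\|_*\le\pi R/4+o(1)$ for $n\le n_*$.

Consider any choice of indices $n=n(\eps)\le n_*$. By Theorem \ref{known}(i), a subsequence of $JU^n$ converges to a sum of point masses whose absolute degrees add up to at most $m$. Testing with $d_k(R-|x-a_k^0|)_+$ shows that each disc $B_R(a_k^0)$ contains a mass with the sign of $d_k$. The limit is therefore of the form $\mu_b$. Testing with the sum of these functions gives
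\begin{equation}\label{distance}
\pi\sum_k|b_k-a_k^0|=\|\mu_b-\mu_{a^0}\|_*\le\pi R/4 .
\end{equation}
Take $\varphi_k\in C_c^\infty(B_{2R}(a_k^0);\R^2)$ with $\varphi_k(x)=x$ on $B_R(a_k^0)$, and define $b_k^n=(\pi d_k)^{-1}\int\varphi_k\,JU^n$. Since the indices were arbitrary, it follows that $\|JU^n-\mu_{b^n}\|_*\to0$ uniformly in $n\le n_*$. The same holds for $JY^n$ by \eqref{jac-lip}.

Let $\Omega=\D_{R/2}(a^0)$. Lemma \ref{excess}, again applied along arbitrary indices, gives $E(Y^n;\Omega)\lesssim1$ for $n<n_*$. We use \eqref{law} with $\psi=0$ and with $\varphi$ a component of $\varphi_k$. Then $\nabla X$ is supported in $\Omega$, so that $|S(Y^n)|\lesssim1$ and
\[
|b^n-b^{n'}|\lesssim|t_n-t_{n'}|+o(1).
\]
After passing to a subsequence, $t_{n_*}\to t_*$, and $b^n$ converges uniformly to a Lipschitz curve $b$ on $[0,t_*]$ with $b(0)=a^0$. Let $Y(t)=Y^n$ for $t\in[t_n,t_{n+1})$. Lemma \ref{excess} and the conservation of $W$ yield, for $t<t_*$,
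\begin{equation}\label{defect}
\limsup\mathcal R(Y(t);b(t),\Omega)\le W(a(t))-W(b(t))\lesssim|a(t)-b(t)|.
\end{equation}

\emph{Step 2, the limit of the current.} We claim that $q=j(Y)/|Y|-j_{b(t)}$ tends weakly to zero in $L^2((0,t_*)\times\Omega)$. It is bounded in this space, and $j(Y)-j(Y)/|Y|\to0$ in $L^1$. Hence it suffices to show
\begin{equation}\label{weak}
\int_0^t\int_\D Z\cdot\big(j(Y)-j_{b(s)}\big)\,dx\,ds\to0\qquad\mbox{for }t<t_*\mbox{ and }Z\in C_c^\infty(\Omega;\R^2).
\end{equation}
We decompose $Z=\nabla\psi+\nabla^\perp\chi$, where $\psi$ and $\chi$ are Lipschitz and $\chi=0$ on $\partial\D$. By \eqref{jacobian}, the contribution of $\chi$ is $-2\int_0^t\int\chi\,(JY-\mu_{b(s)})$, which tends to zero. Next, $\int\nabla\psi\cdot j_b=0$ because $G_b$ vanishes on $\partial\D$. Finally, \eqref{law} with $\varphi=0$ gives $\int_0^t\int\nabla\psi\cdot j(Y)\to0$, since $|U^n|^2\to1$ in $L^2$ uniformly in $n$. This proves \eqref{weak}.

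\emph{Step 3, the equation of motion.} Let again $\psi=0$ and let $\varphi$ be a component of $\varphi_k$. We have
\[
\mathrm{Re}(\nabla Y\otimes\nabla\overline Y)=\nabla|Y|\otimes\nabla|Y|+(j_b+q)\otimes(j_b+q).
\]
Thus $S(Y)$ is the sum of $\int\nabla X:(j_b\otimes j_b)$, a term that is linear in $q$, and a remainder of size $\lesssim\mathcal R(Y;b,\Omega)$.

To evaluate the first term, put $\mathbb T=j_b\otimes j_b-\frac12|j_b|^2\,\mathrm{Id}$, which is divergence-free away from the vortices. Let $w=\nabla^\perp H_k(b_k;b)$. On $\partial B_r(b_k)$, with outer normal $\nu$, we have $j_b=d_k\nu^\perp/r+w+O(r)$, and hence $\mathbb T\nu=-\nu/(2r^2)+d_kw^\perp/r+O(1)$. As $X$ is divergence-free and constant near $b_k$, we obtain
\[
\int_\D\nabla X:(j_b\otimes j_b)=-\lim_{r\to0}\int_{\partial B_r(b_k)}X\cdot\mathbb T\nu=-2\pi d_k\,\nabla\varphi(b_k)\cdot w .
\]
We now pass to the limit in \eqref{law}. The linear term disappears by Step 2. The remainder is bounded uniformly in time, so we can apply Fatou's lemma and \eqref{defect}. This gives
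\[
\Big|b_k(t)-a_k^0-2\int_0^t\nabla^\perp H_k(b_k(s);b(s))\,ds\Big|\lesssim\int_0^t|a(s)-b(s)|\,ds .
\]
We compare with \eqref{ode} and apply Gr\"onwall's inequality to get $b=a$ on $[0,t_*]$. If the threshold in the definition of $n_*$ were exceeded along the subsequence, then \eqref{distance} would give $\sum_k|a_k(t_*)-a_k^0|=R/4$. This contradicts the choice of $T_0$. Hence $\|JU^n-\mu_{a(t_n)}\|_*\to0$ uniformly for $t_n\le T_0$.

\emph{Step 4, conclusion.} By \eqref{energy} and the conservation of $W$, the function $U^{n_*}$ is well-prepared at $a(T_0)$. Finitely many repetitions of the argument cover $[0,T]$.

Now let $t_n\to t$ along arbitrary indices, and let $\omega=\D_{\rho/2}(a(t))$. Lemma \ref{excess} gives $\mathcal E(U^n)\to W(a^0)$ and $\mathcal R(U^n;a(t),\omega)\to0$. The identity
\[
|\nabla(U\overline{u_b})|^2=\big|\nabla|U|\big|^2+\big|j(U)/|U|-|U|j_b\big|^2
\]
shows that $\nabla(U^n\overline{u_{a(t)}})\to0$ in $L^2(\omega)$. Poincar\'e's inequality and $|U^n|\to1$ then give the last term in \eqref{conclusion}, since $u_b$ depends continuously on $b$ in $H^1(\omega)$ up to a phase.
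\end{proof}

\begin{remark}
An exact solution $u\in C([0,T];H^2)\cap C^1([0,T];L^2)$ of \eqref{gpe} conserves $E$ and satisfies $\frac{d}{dt}Q(u)=S(u)$. If $u(0)$ is well-prepared at $a^0$, the same argument therefore gives \eqref{conclusion} for $u(t_n)$. Thus $U^n$ and $u(t_n)$ have the same vortices in the limit. Away from the cores and up to a constant phase, their difference tends to zero in $H^1$.
\end{remark}

\section{Sharpness of the mesh condition}\label{sec-pinning}

In this section we consider a single vortex, that is, $m=1$ and $d_1=1$. Since $W\to-\infty$ at the boundary, there are points $a^0$ with $\nabla W(a^0)\neq0$. According to \eqref{ode}, a vortex placed there moves with a speed of order one.

\subsection{Main result}

\begin{theorem}[Pinning by the mesh]\label{pinning}
Let $1<\alpha<3/2$ and let $a^0\in\D$ be arbitrary. For small $\eps$ there are triangulations with $\eps^\alpha\lesssim h\lesssim\eps^\alpha$, quasi-uniform with constants independent of $\eps$, and local minimizers $U$ of $E$ on $S_h$ that are well-prepared at $a^0$. In particular, the constant sequence $U^n=U$ solves \eqref{scheme} for all $\tau>0$ and $\sigma\ge0$.
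\end{theorem}

Hence the exponent $3/2$ in conditions (b) and (c) cannot be lowered. Conversely, if $h\le\eps^{3/2+\delta}$, then Theorem \ref{main}(c) applies to constant sequences, and well-prepared discrete equilibria exist only at critical points of $W$. The exponent $3/2$ is thus also the exact threshold for such spurious equilibria of the conservative scheme.

\subsection{Proof of Theorem \ref{pinning}}

We will surround the vortex with a thin ring of slightly coarser elements, which acts as an energy barrier. Let $\|w\|_\eps^2=\|\nabla w\|^2+\eps^{-2}\|w\|^2$. We call a family $v$ \emph{admissible} if
\[
\|Jv-\pi\delta_{a^0}\|_*\to0\qquad\mbox{and}\qquad\mathcal E(v)\le W(a^0)+1 .
\]
All estimates below hold for sufficiently small $\eps$. Their constants depend only on $\D$, $a^0$ and the shape regularity of the mesh.

\begin{lemma}[Smoothing]\label{smoothing}
Let $v$ be admissible and $v^\flat=v/\max(1,|v|)$. There is an admissible $u\in H^2(\D)$ with $|u|\le1$ and
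\begin{equation}\label{euler}
-\Delta u+f(u)=2\eps^{-2}(v^\flat-u),\qquad\partial_\nu u=0\ \mbox{ on }\partial\D,
\end{equation}
such that
\begin{gather}
\|v-u\|_\eps^2+\|v^\flat-u\|_\eps^2\lesssim E(v)-E(u)\lesssim1,\label{gain}\\
\||u|^2-1\|\lesssim\eps,\qquad\|D^2u\|+\|f(u)\|\lesssim\eps^{-1}.\label{regular}
\end{gather}
Moreover, $|u(x)-u(y)|\lesssim(|x-y|/\eps)^{1/2}$ on every disc of radius $\eps$ in $\D$.
\end{lemma}

\begin{proof}
The Hessian of the potential $(|w|^2-1)^2/(4\eps^2)$ is at least $-\eps^{-2}$. Hence the functional $w\mapsto E(w)+\eps^{-2}\|w-v^\flat\|^2$ is uniformly convex with respect to $\|\cdot\|_\eps$. Its minimizer $u$ solves \eqref{euler} and satisfies $E(v^\flat)-E(u)\ge\frac12\|v^\flat-u\|_\eps^2$. Truncation does not increase the functional, so $|u|\le1$.

We also have $\langle\nabla v^\flat,\nabla(v-v^\flat)\rangle\ge0$ and $(|v|^2-1)_+\ge2|v-v^\flat|$. Thus $E(v)-E(v^\flat)\ge\frac12\|v-v^\flat\|_\eps^2$, which completes the first inequality in \eqref{gain}. By \eqref{jac-lip}, it follows that $\|Ju-Jv\|_*\lesssim\eps\Le$, so $u$ is admissible.

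Theorem \ref{known}(ii) gives $E(u)\ge\pi\Le-C$, which is the second inequality in \eqref{gain}. Applied with $2\eps$ in place of $\eps$, it gives
\[
E(u)-\tfrac3{16}\eps^{-2}\||u|^2-1\|^2\ge\pi\Le-C .
\]
Hence $\||u|^2-1\|\lesssim\eps$ and $\|f(u)\|\lesssim\eps^{-1}$. The bound on $D^2u$ follows from \eqref{euler} and \eqref{gain}. If we rescale a disc of radius $\eps$ to the unit disc, then $u$ is bounded in $H^2$ there. This implies the H\"older estimate.
\end{proof}

\begin{lemma}[Interpolation]\label{interpolation}
Let $w\in H^2(\D)$ with $|w|\le1$ and $\partial_\nu w=0$, and let $h\le\eps$. Then, with $h_{\mathcal T}$ the diameter of the element $\mathcal T$,
\[
E(I_hw)\le E(w)+C\sum_{\mathcal T}h_{\mathcal T}^2\int_{\mathcal T}|D^2w|^2+|f(w)|^2 .
\]
\end{lemma}

\begin{proof}
Let $e=I_hw-w$. Since $|I_hw|\le1$, Taylor's formula gives
\[
E(I_hw)\le E(w)+\langle-\Delta w+f(w),e\rangle+C\|e\|_\eps^2 .
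\]
It remains to insert $\|e\|_{L^2(\mathcal T)}+h_{\mathcal T}\|\nabla e\|_{L^2(\mathcal T)}\lesssim h_{\mathcal T}^2\|D^2w\|_{L^2(\mathcal T)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinning}]
Let $H=\eps^\alpha$ and $r=\eps^\beta$ with $2\alpha-2<\beta<1$. Such a $\beta$ exists because $\alpha<3/2$, and it ensures
\begin{equation}\label{scales}
\eps\Le=o(r)\qquad\mbox{and}\qquad r\Le=o(H^2/\eps^2).
\end{equation}
Fix $R$ with $B_{3R}(a^0)\subset\D$ and let $B=B_R(a^0)$. Theorem \ref{known}(iii) will always be applied on $B_{2R}(a^0)$.

\emph{Step 1, the mesh and the minimizer.} Let $v_0$ be well-prepared at $a^0$, and let $x_*\to a^0$ be the position of its vortex according to Theorem \ref{known}(iii). For constants $M\ge4$ and $\eta\in(0,1)$, to be chosen later, we define the rings
\[
\mathcal A_l=\big\{x:\ \big||x-x_*|-r\big|\le lr/M\big\},\qquad l=1,2 .
\]
We start from a quasi-uniform mesh of size $H$. By newest vertex bisection, we refine all elements that are not contained in $\mathcal A_2$ until they have size $\eta H$. The conforming closure affects only elements within a distance $O(H)$ of these. Since $H=o(r)$, the elements in $\mathcal A_1$ keep the size $H$. The shape regularity does not depend on $M$ or $\eta$, and the mesh is quasi-uniform with a ratio of order $1/\eta$.

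Let $U$ minimize $E$ on the closed set
\[
\mathcal K=\{V\in S_h:\ \|JV-\pi\delta_{x_*}\|_{*,B}\le\pi r\}.
\]
By Remark \ref{ritz} and \eqref{scales}, we have $R_hv_0\in\mathcal K$, and thus $\limsup\mathcal E(U)\le W(a^0)$. Theorem \ref{known}(i) then shows that $JU\to\pi\delta_{a^0}$ on all of $\D$. Hence $U$ is well-prepared. It remains to show that the constraint is inactive for small $\eps$.

Suppose instead that $\|JU-\pi\delta_{x_*}\|_{*,B}=\pi r$ along a sequence. Let $u$ be the function that Lemma \ref{smoothing} assigns to $v=U$, and let $\xi$ be the position of its vortex according to Theorem \ref{known}(iii). Then \eqref{jac-lip} and \eqref{gain} give $|\xi-x_*|=r+O(\eps\Le)$.

\emph{Step 2, the cost of a vortex in the ring.} We claim that
\begin{equation}\label{cost}
E(U)-E(u)\ge c_1H^2/\eps^2
\end{equation}
with $c_1>0$ independent of $M$ and $\eta$. Let $B'$ be the disc of radius $r'=r/(2M)$ around $\xi$, and let $\varphi=(r'-|x-\xi|)_+$. Then $\int\varphi\,Ju=\pi r'+O(\eps\Le)$. If $|u|>\frac12$ on $B'$, we could write $u=|u|e^{\ci\vartheta}$ there, and \eqref{jacobian} would give
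\[
2\Big|\int\varphi\,Ju\Big|=\Big|\int_{B'}(|u|^2-1)\,\nabla^\perp\varphi\cdot\nabla\vartheta\Big|\lesssim\eps\Le .
\]
This contradicts \eqref{scales}. By \eqref{regular}, we cannot have $|u|<\frac12$ on all of $B'$ either. Hence $|u(x_0)|=\frac12$ for some $x_0\in B'$.

Put $e_0=-2u(x_0)$. By the H\"older estimate of Lemma \ref{smoothing}, there is a disc $B''\subset\mathcal A_1$ around $x_0$, with a radius comparable to $\eps$, on which $\mathrm{Re}(f(u)\overline{e_0})\ge\frac14\eps^{-2}$. As in the efficiency proofs for residual estimators \cite{Verfuerth}, we test with bubble functions. Let $w$ be $e_0$ times the sum of the cubic bubbles of height one on all elements contained in $B''$. Since $H=o(\eps)$,
\[
\langle f(u),w\rangle\gtrsim1,\qquad\|w\|\lesssim\eps,\qquad\|\nabla w\|\lesssim\eps/H .
\]
Moreover, $\langle\nabla U,\nabla w\rangle=0$, because $U$ is affine on each element. From \eqref{euler} and \eqref{gain} we conclude
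\[
1\lesssim\langle f(u),w\rangle=\langle\nabla(U-u),\nabla w\rangle+2\eps^{-2}\langle U^\flat-u,w\rangle
\lesssim\frac\eps H\,\big(E(U)-E(u)\big)^{1/2}.
\]
This is \eqref{cost}.

\emph{Step 3, moving the vortex into the fine region.} Fix a real cutoff $\zeta\in C_c^\infty(\D)$ with $\zeta=1$ on $B$. For $|z|\le r/2$ we define
\[
w_z(x)=u\big(x+\zeta(x)(\xi+z-x_*)\big).
\]
The change of variables differs from the identity by $O(r)$ in $C^2$. It is a translation on $B$ and the identity near $\partial\D$. Thus $w_z$ satisfies the assumptions of Lemma \ref{interpolation}, and
\[
E(w_z)\le E(u)+Cr\Le,\qquad\int_\D g_z\lesssim\eps^{-2}\quad\mbox{for }g_z=|D^2w_z|^2+|f(w_z)|^2 .
\]
Since $\|I_hw_z-w_z\|\lesssim H^2/\eps\le\eps$, we also have
\[
\|J(I_hw_z)-\pi\delta_{x_*}\|_{*,B}\le\pi|z|+O(\eps\Le)<\pi r .
\]
Hence $I_hw_z\in\mathcal K$.

On $\mathcal A_2$, the function $g_z$ is a translate of $|D^2u|^2+|f(u)|^2$. By Fubini's theorem and \eqref{regular}, the average of $\int_{\mathcal A_2}g_z$ over $|z|\le r/2$ is $\lesssim|\mathcal A_2|r^{-2}\eps^{-2}\lesssim M^{-1}\eps^{-2}$. We pick a $z$ for which the integral does not exceed its average. Lemma \ref{interpolation}, \eqref{scales} and \eqref{cost} then give
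\[
E(I_hw_z)\le E(u)+Cr\Le+C\Big(\eta^2+\frac1M\Big)\frac{H^2}{\eps^2}
\le E(U)-\Big(c_1-C\eta^2-\frac CM-o(1)\Big)\frac{H^2}{\eps^2}.
\]
For small $\eta$ and large $M$ this contradicts the minimality of $U$.

The constraint is therefore inactive, and $U$ is a local minimizer of $E$ on $S_h$. It satisfies $A_hU+P_hf(U)=0$, which is \eqref{scheme} for the constant sequence.
\end{proof}

\section{Implementation and Open Cases}\label{sec-open}

The parameter $\sigma$ requires almost no change to an existing CN-FEM code. With the mass matrix $\mathbf M$, the stiffness matrix $\mathbf A$ and the load vector $\mathbf F^n$ of $F^n$, the scheme reads
\[
\big(\mathbf M+\ci(\tfrac\tau2+\sigma)\mathbf A\big)\mathbf U^{n+1}
=\big(\mathbf M-\ci(\tfrac\tau2-\sigma)\mathbf A\big)\mathbf U^n-\ci\tau\mathbf F^n .
\]
Under condition (b), a computation needs $O(\eps^{-3-2\delta})$ unknowns and $O(\eps^{-3/2-\delta})$ time steps. For $\sigma=0$, the quantity $\Lambda$ in condition (c) can be accumulated during the run. A smooth core that moves with unit speed has $\Lambda$ of order $\eps^{-1}$, in which case (c) holds for $\tau,h\le\eps^{3/2+\delta}$. We do not analyze the nonlinear solver and report no experiments.

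Several questions remain open. For the conservative scheme without a bound on $\Lambda$, our results place the critical mesh exponent between $3/2$ and $3$, but do not determine it. We do not claim that the conditions on $\tau$ are optimal. Theorem \ref{pinning} concerns the class of all quasi-uniform meshes, and translation-invariant meshes may behave better. Finally, Theorem \ref{main} gives convergence without a rate, and it does not cover external potentials or the Dirichlet condition of \cite{HW21}.

\appendix

\section{Proof of Lemma \ref{excess}}\label{app}

For large $s$, let $G^s=\max(-s,\min(s,G_b))$ and $\omega_s=\{|G_b|<s\}$. Then $\omega\subset\omega_s$. The function $G^s$ is Lipschitz, vanishes on $\partial\D$ and equals $-d_ks$ near $b_k$. By \eqref{jacobian},
\[
\int_{\omega_s}j_b\cdot j(v)=-2\int_\D G^s\,Jv\to2\pi ms,
\qquad
\int_{\omega_s}|j_b|^2=\int_\D\nabla G^s\cdot\nabla G_b=2\pi ms .
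\]
In the first integral we may replace $j(v)$ by $j(v)/|v|$, because $\||v|-1\|\,\|\nabla v\|\to0$. We insert these limits into $|\nabla v|^2=|\nabla|v||^2+|j(v)/|v||^2$ and obtain
\begin{equation}\label{outer}
E(v;\omega_s)=\mathcal R(v;b,\omega_s)+\pi ms+o(1).
\end{equation}
Near $b_k$ we have $|G_b|=-\log|x-b_k|-d_kH_k(x;b)$. Hence the complement of $\omega_s$ contains disjoint discs $B_{\rho_k}(b_k)$ with
\[
\log\rho_k=-s-d_kH_k(b_k;b)-\kappa(s),\qquad\mbox{where }\kappa(s)\to0\mbox{ for }s\to\infty .
\]
Theorem \ref{known}(ii) bounds the energy in these discs from below by
\[
m(\pi\Le+\gamma_0)-\pi ms+W(b)-\pi m\kappa(s)-o(1).
\]
We add \eqref{outer}, let $\eps\to0$, and then let $s\to\infty$. \qed

\end{document}
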